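\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cY{{\mathcal Y}}
\def\F{{\mathbb F}}
\def\ep{{\mathbf{e}}_p}
\def\eps{\varepsilon}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title{Fermat quotients of small integers:\\ Image size, primitive roots and character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q_p(u)$ be the Fermat quotient of $u$ modulo a prime $p$. We show that for every large $p$ and every $N<p$, the first $N$ Fermat quotients take at least
$$
N\exp\left(-10\sqrt{\log N\log\log p}\right)
$$
distinct values. This gives the optimal exponent as soon as $N$ exceeds every fixed power of $\log p$. We also prove that $q_p(n)$ is a primitive root modulo $p$ for some $n\le p^{1/2+o(1)}$, which improves the bound $p^{3/4+o(1)}$ of I.~E.~Shparlinski. Finally, we obtain cancellation in multiplicative character sums with the first $N$ Fermat quotients for $N\ge p^{7/12+\eps}$, whereas the bound of M.-C.~Chang requires $N\ge p^{1+\eps}$. All three results are unconditional. They come from a nearly sharp bound on high moments of exponential sums with Fermat quotients of primes.
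\end{abstract}

\section{Introduction}

\subsection{Previous results}

Let $p$ be a prime. The {\it Fermat quotient\/} of an integer $u$ not divisible by $p$ is the residue
$$
q_p(u)\equiv\frac{u^{p-1}-1}{p}\pmod p,
$$
which we treat as an element of the field $\F_p$. It satisfies
\begin{equation}
\label{eq:add}
q_p(uv)=q_p(u)+q_p(v).
\end{equation}
Thus $q_p$ is a homomorphism from the group of units modulo $p^2$ onto $\F_p$. Its kernel $\cG_p$ has order $p-1$.

Fermat quotients are expected to behave like random residues, subject only to~\eqref{eq:add}, even on very short initial intervals. Shparlinski~\cite{Shp2} has considered several forms of this expectation, three of which concern us here.

The first is about the image size
$$
I_p(N)=\#\{q_p(n)\ :\ 1\le n\le N,\ p\nmid n\}.
$$
Ostafe and Shparlinski~\cite{OstShp} have proved that $I_p(p-1)\gg p/(\log p)^2$. For $N<p$, it is shown in~\cite{Shp2} that
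\begin{equation}
\label{eq:old1}
I_p(N)\ge(1+o(1))\frac{N^2}{p(\log N)^2}.
\end{equation}
A second argument in~\cite{Shp2}, based on a theorem of Bourgain, Konyagin and Shparlinski~\cite{BKS}, gives
\begin{equation}
\label{eq:old2}
I_p(N)\ge\min\left\{Np^{-1/2\nu(\nu+1)},\,p^{1/\nu}\right\}p^{o(1)}
\end{equation}
for each fixed integer $\nu\ge1$. If $N=p^\alpha$ with a fixed $0<\alpha<1$, both bounds fall short of $N$ by a power of $p$. For $N\le p^{3/4}$ neither exceeds $p^{1/2+o(1)}$. The extreme cases $I_p(N)>1$ and $I_p(N)=p$ are studied in~\cite{BFKS} and~\cite{Shp3}, respectively.

The second problem is to find a small $n$ for which $q_p(n)$ is a primitive root modulo $p$. The bound of~\cite{Shp2} is $n\le p^{3/4+o(1)}$. Its exponent is the point at which~\eqref{eq:old1} passes $p^{1/2}$.

The third problem is to estimate the sums
$$
T_p(\eta;N)=\sum_{n\le N,\ p\nmid n}\eta(q_p(n))
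$$
with a nontrivial multiplicative character $\eta$ modulo $p$. By~\cite[Theorem~3.1]{Shp1}, for each fixed $\nu\ge 1$,
\begin{equation}
\label{eq:old3}
|T_p(\eta;N)|\le N^{1-1/\nu}p^{(5\nu+1)/4\nu^2+o(1)},
\end{equation}
which gives cancellation for $N\ge p^{5/4+\eps}$. The paper~\cite{Shp2} closes by asking for bounds on shorter sums, for all primes or at least on average. Chang~\cite{Chang} has reached $N\ge p^{1+\eps}$. We know of no earlier result for $N\le p$.

Exponential sums are better understood. As Heath-Brown~\cite{HB2} has observed, $n\mapsto\exp(2\pi i a q_p(n)/p)$ is a Dirichlet character modulo $p^2$. So the Burgess bound applies, and so does the zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions from the recent preprint~\cite{OAI}. Via the Parseval identity, a zero-free half-plane $\Re s>\vartheta$ gives $I_p(N)\ge N^{2(1-\vartheta)+o(1)}$ for $p^\eps\le N<p$. To get the right exponent in this way one needs $\vartheta=1/2$, that is, the Generalised Riemann Hypothesis.

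\subsection{Our results}

We prove the following unconditionally, for every sufficiently large prime $p$.
\begin{itemize}
\item We have $I_p(N)=N^{1+o(1)}$ whenever $N<p$ and $\log N/\log\log p\to\infty$, see Theorem~\ref{thm:image}.
\item There is $n\le p^{1/2+o(1)}$ such that $q_p(n)$ is a primitive root. Moreover, for $p^{1/2+\eps}\le N\le p^2$ the number of such $n\le N$ is at least a constant multiple of the expected number, see Theorem~\ref{thm:prim}.
\item We have $T_p(\eta;N)=o(N)$ for $N\ge p^{7/12+\eps}$, uniformly over nontrivial $\eta$, see Theorem~\ref{thm:char}.
\end{itemize}
The first result determines the exponent of the image size. The other two do not reach the expected ranges $p^{o(1)}$ and $p^{\eps}$, and we explain the obstacles in Section~\ref{sec:comments}. Theorem~\ref{thm:cover} records two further consequences which, unlike the above, depend on~\cite{OAI}.

The bound~\eqref{eq:old2} comes from counting the pairs $u,v\le N$ with $q_p(u)=q_p(v)$, and no sharp estimate for this count is known. We avoid it by working with products of $k$ primes below $p^{1/k}$. If two such products are coprime and have the same Fermat quotient, then they are determined by their ratio in $\cG_p$. If they are not coprime, we cancel one prime and use the H\"older inequality to return to products of $k$ primes. The resulting inequality bounds the $2k$th moment of an exponential sum in terms of itself, and it loses no power of $p$.

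The case $k=1$ of this argument is in~\cite[Theorem~13]{OstShp}, where the authors credit comments of Konyagin. Bounding a mean value through the mean values of its powers is an idea used by Heath-Brown~\cite{HB1}, and in the form of product sets in~\cite{BKS}. As in~\cite{Shp2}, we pass to multiplicative characters by the method of Karatsuba~\cite{Kar}. To handle sums over all integers, we split off prime factors with the Tur\'an--Kubilius inequality, following K\'atai~\cite{Kat}.

\subsection{Notation}

The letter $p$ stands for a sufficiently large prime, and $o(1)$ refers to $p\to\infty$. The letters $\ell$ and $r$, with or without subscripts, also stand for primes. Unless stated otherwise, the constants in $O$, $\ll$ and $\gg$ may depend on the parameters that have been declared fixed. We write $\ep(z)=\exp(2\pi iz/p)$. All multiplicative characters vanish at $0$.

For a probability measure $\rho$ on $\F_p$ and a function $f$ on $\F_p$ we put
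$$
\langle\rho,f\rangle=\sum_{x\in\F_p}\rho(x)f(x),\qquad
\widehat\rho(a)=\sum_{x\in\F_p}\rho(x)\ep(ax),
$$
and
$$
\|\rho\|^2=\sum_{x\in\F_p}\rho(x)^2=\frac1p\sum_{a\in\F_p}|\widehat\rho(a)|^2.
$$
Additive convolution is denoted by $*$.

Given a finite nonempty set $\cN$ of integers not divisible by $p$, we write $\rho_\cN$ for the distribution of $q_p(n)$ when $n$ is chosen uniformly from $\cN$. If $\cN$ consists of all such positive integers up to $N$, we simply write $\rho_N$.

\section{Preparations}

\subsection{Double sums of multiplicative characters}

We need a weighted form of the bound of Karatsuba~\cite{Kar}, and we include the standard proof.

\begin{lemma}
\label{lem:double}
Let $\nu\ge1$ be a fixed integer. For any probability measures $\rho,\sigma$ on $\F_p$ and any nontrivial multiplicative character $\eta$ modulo $p$,
$$
|\langle\rho*\sigma,\eta\rangle|^{2\nu}\ll\|\rho\|^2\left(p^{1/2}+p\|\sigma\|^{2\nu}\right).
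$$
\end{lemma}

\begin{proof}
Put $F(x)=\sum_b\sigma(b)\eta(x+b)$. The H\"older and Cauchy inequalities give
$$
|\langle\rho*\sigma,\eta\rangle|^{2\nu}\le\left(\sum_x\rho(x)|F(x)|^\nu\right)^2\le\|\rho\|^2\sum_x|F(x)|^{2\nu}.
$$
The last sum equals
$$
\sum_{b_1,\ldots,b_{2\nu}}\sigma(b_1)\cdots\sigma(b_{2\nu})\sum_x\prod_{i=1}^\nu\eta(x+b_i)\overline\eta(x+b_{\nu+i}).
$$
If some value occurs exactly once among $b_1,\ldots,b_{2\nu}$, then the sum over $x$ is $O(p^{1/2})$ by the Weil bound~\cite[Theorem~11.23]{IwKow}. Every other tuple is constant on the blocks of a partition of $\{1,\ldots,2\nu\}$ into blocks of size at least $2$. Since $\sum_b\sigma(b)^s\le\|\sigma\|^s$ for $s\ge2$, these tuples have total weight $O(\|\sigma\|^{2\nu})$. For them we bound the sum over $x$ by $p$.
\end{proof}

Let $\psi$ be the indicator function of the primitive roots modulo $p$. We recall that
\begin{equation}
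\label{eq:psi}
\psi(x)=\frac{\varphi(p-1)}{p-1}\sum_{d\mid p-1}\frac{\mu(d)}{\varphi(d)}\sum_{\mathrm{ord}\,\eta=d}\eta(x),
\end{equation}
where $\mu$ and $\varphi$ are the M\"obius and Euler functions.

\begin{lemma}
\label{lem:crit}
For any fixed $\delta>0$ there is $\kappa>0$ with the following property. If probability measures $\rho,\sigma$ on $\F_p$ satisfy
$$
\|\rho\|^2\le p^{-1/2-\delta}\mand\|\sigma\|^2\le p^{-\delta},
$$
then $\langle\rho*\sigma,\eta\rangle\ll p^{-\kappa}$ for every nontrivial $\eta$, and
$$
\langle\rho*\sigma,\psi\rangle=\frac{\varphi(p-1)}{p-1}\left(1+O(p^{-\kappa})\right).
$$
\end{lemma}

\begin{proof}
Lemma~\ref{lem:double} with $\nu=\lceil1/\delta\rceil$ gives $\langle\rho*\sigma,\eta\rangle\ll p^{-\delta/2\nu}$. For the trivial character the corresponding sum is $1-(\rho*\sigma)(0)$, and $(\rho*\sigma)(0)\le\|\rho\|\le p^{-1/4}$. As $p-1$ has $p^{o(1)}$ divisors, \eqref{eq:psi} shows that any $\kappa<\min\{\delta/2\nu,1/4\}$ is admissible.
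\end{proof}

\subsection{Ratios of small height}

The next observation underlies the proof of~\cite[Theorem~13]{OstShp}.

\begin{lemma}
\label{lem:coprime}
There are at most $p-1$ pairs of coprime integers $1\le u,v<p$ with $q_p(u)=q_p(v)$.
\end{lemma}

\begin{proof}
For each such pair, the residue of $u/v$ modulo $p^2$ lies in $\cG_p$. If two pairs $(u_1,v_1)$ and $(u_2,v_2)$ give the same residue, then $p^2$ divides $u_1v_2-u_2v_1$. This number is less than $p^2$ in absolute value, so it vanishes. By coprimality the two pairs coincide.
\end{proof}

We also use~\cite[Theorem~1]{BKS}, with the modulus $p^2$, the subgroup $\cG_p$ and $\nu=2$. It states that the congruence $wx\equiv y\pmod{p^2}$ has at most
$$
Mp^{1/12+o(1)}+M^2p^{-1/2+o(1)}
$$
solutions with $w\in\cG_p$ and $0<|x|,|y|\le M$. Dividing by $M^2$, we obtain:

\begin{lemma}
\label{lem:BKS}
Uniformly for $p^{7/12}\le M\le p^2$, we have $\|\rho_M\|^2\le p^{-1/2+o(1)}$.
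\end{lemma}

\subsection{Splitting off a prime factor}

\begin{lemma}
\label{lem:split}
Let $0<\beta,\tau\le1/8$ be fixed, and let $\sigma_y$ be the distribution of $q_p(\ell)$ over the primes $\ell\in((1-\tau)y,y]$. There is $\gamma>0$, depending only on $\beta$ and $\tau$, such that for all large $p$ and all $N\ge p^{1/2}$ the measure $\rho_N$ is within $O(\tau)$, in total variation, of a convex combination of the measures
$$
\rho_{N/y}*\sigma_y,\qquad p^\gamma\le y\le p^\beta.
$$
The implied constant is absolute.
\end{lemma}

\begin{proof}
Define $\gamma$ by $\log(\beta/\gamma)=2\tau^{-2}$. Let $\cY$ be the set of numbers $p^\beta(1-\tau)^i$, $i=0,1,\ldots$, that are at least $p^\gamma$. For $y\in\cY$ let $\cL_y$ be the set of primes in $((1-\tau)y,y]$, and let $\cP$ be the union of these disjoint sets. By the Mertens formula,
$$
A=\sum_{\ell\in\cP}\frac1\ell\ge\tau^{-2}.
$$
Let $\omega(n)$ be the number of $\ell\in\cP$ dividing $n$. The Tur\'an--Kubilius inequality~\cite[Chapter~III.3]{Ten} gives $\sum_{n\le N}(\omega(n)-A)^2\ll NA$, and hence
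$$
\sum_{n\le N}\left|1-\frac{\omega(n)}{A}\right|\ll\tau N.
$$
Thus for any function $f$ on $\F_p$ with $|f|\le1$ we have, by~\eqref{eq:add},
$$
\langle\rho_N,f\rangle=\frac1{AN}\sum_{y\in\cY}\sum_{\ell\in\cL_y}\ \sum_{m\le N/\ell,\ p\nmid m}f(q_p(m)+q_p(\ell))+O(\tau).
$$
Replacing the condition $m\le N/\ell$ by $m\le N/y$ changes the inner sum by $O(\tau N/y)$ and leaves it with $(1+o(1))N/y$ terms. Therefore
$$
\langle\rho_N,f\rangle=\sum_{y\in\cY}\frac{\#\cL_y}{Ay}\langle\rho_{N/y}*\sigma_y,f\rangle+O(\tau).
$$
The coefficients do not depend on $f$ and their sum is $1+O(\tau)$. Normalising them completes the proof.
\end{proof}

\section{Main Results}

\subsection{Moments of exponential sums over primes}

For a set $\cL$ of primes less than $p$ and an integer $j\ge0$, put
$$
E_j(\cL)=\frac1p\sum_{a\in\F_p}\left|\sum_{\ell\in\cL}\ep(aq_p(\ell))\right|^{2j}.
$$
By orthogonality and~\eqref{eq:add}, this is the number of solutions to
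\begin{equation}
\label{eq:coll}
q_p(\ell_1\cdots\ell_j)=q_p(r_1\cdots r_j),\qquad\ell_1,\ldots,\ell_j,r_1,\ldots,r_j\in\cL.
\end{equation}

\begin{theorem}
\label{thm:moment}
Let $k\ge1$ be any integer and let $\cL$ be a nonempty set of primes less than $p^{1/k}$. Then
$$
E_j(\cL)\le\left(2k^2p^{1/k}\right)^j,\qquad j=1,\ldots,k.
$$
\end{theorem}

\begin{proof}
Put $\Lambda=E_k(\cL)^{1/k}$. By the H\"older inequality,
\begin{equation}
\label{eq:holder}
E_j(\cL)\le\Lambda^j,\qquad j=0,\ldots,k.
\end{equation}
So it is enough to show that $\Lambda\le2k^2p^{1/k}$.

Consider the solutions to~\eqref{eq:coll} with $j=k$. Both products are less than $p$, and each of them determines its factors up to order. By Lemma~\ref{lem:coprime}, at most $(k!)^2p$ solutions have coprime products.

In every other solution, $\ell_h=r_i$ for some indices $h$ and $i$. There are at most $k^2p^{1/k}$ choices for these indices and the common prime. After this prime is cancelled, the remaining primes solve~\eqref{eq:coll} with $j=k-1$. Using~\eqref{eq:holder}, we arrive at
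$$
\Lambda^k\le(k!)^2p+k^2p^{1/k}\Lambda^{k-1}.
$$
One of the two terms on the right is at least $\Lambda^k/2$. Hence either $\Lambda^k\le2(k!)^2p$ or $\Lambda\le2k^2p^{1/k}$. Since $k!\le k^k$, the first inequality implies the second.
\end{proof}

The diagonal solutions give $E_j(\cL)\ge(\#\cL)^j$. So for fixed $k$ and the set of all primes below $p^{1/k}$, Theorem~\ref{thm:moment} is sharp up to a power of $\log p$. We mostly use it in the form
\begin{equation}
\label{eq:norm}
\left(\frac1p\sum_{a\in\F_p}|\widehat\rho_\cL(a)|^{2j}\right)^{1/j}\le\frac{2k^2p^{1/k}}{(\#\cL)^2},\qquad j=1,\ldots,k.
\end{equation}
For $k\ge2$ the number $p^{1/k}$ is irrational, so the conditions $\ell<p^{1/k}$ and $\ell\le p^{1/k}$ are equivalent.

\subsection{Image size}

\begin{theorem}
\label{thm:image}
For every sufficiently large $p$ and every $1\le N<p$, we have
$$
I_p(N)\ge N\exp\left(-10\sqrt{\log N\log\log p}\right).
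$$
\end{theorem}

\begin{proof}
Put $L=\log\log p$ and $D=\sqrt{L\log N}$. If $\log N\le100L$, the right-hand side is at most $1$. So we may assume that
$$
10L\le D\le\frac{\log N}{10}.
$$
Let
$$
k=\left\lceil\frac{\log p}{D}\right\rceil,\qquad y=p^{1/k},\qquad j=\left\lfloor\frac{\log N}{\log y}\right\rfloor.
$$
Then $D/2\le\log y\le D$, and $1\le j\le k$ because $y\le N<p$.

Let $\cL$ be the set of all primes below $y$. Since $y\ge(\log p)^5$ is large, we have $\#\cL\ge y/(2\log y)$. A product of $j$ elements of $\cL$ does not exceed $N$. Hence the Cauchy inequality and Theorem~\ref{thm:moment} give
$$
I_p(N)\ge\frac{(\#\cL)^{2j}}{E_j(\cL)}\ge\left(\frac{y}{8k^2(\log y)^2}\right)^j=\left(\frac{y}{8(\log p)^2}\right)^j.
$$
Here $y^j\ge N/y\ge Ne^{-D}$. Also $j\le2(\log N)/D=2D/L$, so
$$
\left(8(\log p)^2\right)^j\le e^{3Lj}\le e^{6D}.
$$
Thus $I_p(N)\ge Ne^{-7D}$.
\end{proof}

Since $I_p(N)$ is nondecreasing and never exceeds $\min\{N,p\}$, we obtain:

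\begin{cor}
\label{cor:image}
If $\log N/\log\log p\to\infty$, then $I_p(N)=\min\{N,p\}^{1+o(1)}$.
\end{cor}

\subsection{Smallest primitive roots}

Let $R_p(N)$ be the number of positive integers $n\le N$, $p\nmid n$, for which $q_p(n)$ is a primitive root modulo $p$.

\begin{theorem}
\label{thm:prim}
For any fixed $\eps>0$ there is $c>0$ such that, for every sufficiently large $p$ and $p^{1/2+\eps}\le N\le p^2$,
$$
R_p(N)\ge c\,\frac{\varphi(p-1)}{p-1}N.
$$
In the same range, $|T_p(\eta;N)|\le(1-c)N$ for every nontrivial $\eta$.
\end{theorem}

\begin{proof}
We may assume that $\eps<1/2$. Put
$$
k=\lceil4/\eps\rceil\mand j=\lceil(1+\eps)k/2\rceil,
$$
so that $j+1\le(1/2+\eps)k\le k$. Let $\cY$ be the set of powers of $2$ in the interval $[p^{(1-\eps/8)/k},p^{1/k}]$. For $y\in\cY$ let $\cL_y$ be the set of primes in $(y/2,y]$. Then
\begin{equation}
\label{eq:sizes}
\#\cY\gg\log p\mand\#\cL_y\gg y/\log p.
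\end{equation}

Take any $y_0,\ldots,y_j\in\cY$, and let $\lambda_i$ be the distribution of $q_p(\ell)$ over $\ell\in\cL_{y_i}$. For each of these sets the right-hand side of~\eqref{eq:norm} is at most $p^{-(1-\eps/4)/k+o(1)}$. In particular,
$$
\|\lambda_0\|^2\le p^{-1/2k}.
$$
Furthermore, by the H\"older inequality,
\begin{align*}
\|\lambda_1*\cdots*\lambda_j\|^2&\le\prod_{i=1}^j\left(\frac1p\sum_{a\in\F_p}|\widehat\lambda_i(a)|^{2j}\right)^{1/j}\\
&\le p^{-(1-\eps/4)(1+\eps)/2+o(1)}\le p^{-1/2-\eps/5}.
\end{align*}
Translation does not change the norm of a measure. So Lemma~\ref{lem:crit}, with $\delta=\min\{\eps/5,1/2k\}$, applies to every translate of $\lambda_0*\cdots*\lambda_j$.

Let $w(n)$ be the number of representations $n=m\ell_0\cdots\ell_j$ with
$$
y_i\in\cY,\qquad\ell_i\in\cL_{y_i},\qquad 1\le m\le\frac{N}{y_0\cdots y_j},\qquad p\nmid m.
$$
The function $w$ is supported on integers $n\le N$ not divisible by $p$. Since $y_0\cdots y_j\le p^{1/2+\eps}\le N$, the number of admissible $m$ is $\gg N/(y_0\cdots y_j)$. By~\eqref{eq:sizes},
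$$
W=\sum_nw(n)\gg N.
$$
An integer $n\le p^2$ has $O(1)$ prime factors exceeding $p^{1/2k}$, and the primes $\ell_i$ determine the $y_i$ and $m$. Hence $w(n)\le B$ for some $B$ depending only on $\eps$.

We now apply Lemma~\ref{lem:crit} for each choice of $y_0,\ldots,y_j$ and $m$, translating by $q_p(m)$. Summing over these choices gives
$$
\sum_nw(n)\psi(q_p(n))=(1+o(1))\frac{\varphi(p-1)}{p-1}W,\qquad\sum_nw(n)\eta(q_p(n))=o(W).
$$
The first sum is at most $BR_p(N)$, which proves the first claim. From the second,
$$
|T_p(\eta;N)|\le\sum_{n\le N}\left(1-\frac{w(n)}B\right)+o(W)\le N-(1+o(1))\frac WB,
$$
which proves the second claim.
\end{proof}

Since $\eps$ is arbitrary, we obtain:

\begin{cor}
\label{cor:prim}
For every sufficiently large $p$ there is $n\le p^{1/2+o(1)}$ such that $q_p(n)$ is a primitive root modulo $p$, and hence a $d$th power nonresidue for every divisor $d>1$ of $p-1$.
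\end{cor}

\subsection{Character sums}

\begin{theorem}
\label{thm:char}
Let $\eps>0$ be fixed. Uniformly over $N\ge p^{7/12+\eps}$ and nontrivial multiplicative characters $\eta$ modulo $p$, we have
$$
T_p(\eta;N)=o(N).
$$
\end{theorem}

\begin{proof}
For $N\ge p^2$ this follows from~\eqref{eq:old3} with $\nu=1$, so let $N<p^2$. Fix $0<\tau\le1/8$, put $\beta=\min\{\eps/2,1/8\}$, and let $\gamma$ be given by Lemma~\ref{lem:split}.

We apply that lemma to $\rho_N$, and then again to each $\rho_{N/y}$. Convolution with a probability measure does not increase total variation distance. So $\rho_N$ is within $O(\tau)$, with an absolute constant, of a convex combination of the measures
$$
\rho_M*\sigma_y*\sigma_z,\qquad p^\gamma\le y,z\le p^\beta,\qquad M=\frac N{yz}\ge p^{7/12}.
$$
We check that Lemma~\ref{lem:crit} applies to each of them.

Let $k=\lfloor\log p/\log y\rfloor$. Then $8\le k\le1/\gamma$ and $y^k\le p<y^{k+1}$. By the prime number theorem, there are $yp^{o(1)}$ primes in $((1-\tau)y,y]$. So~\eqref{eq:norm} with $j=k$ gives
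\begin{equation}
\label{eq:sigma}
\sum_{a\in\F_p}|\widehat\sigma_y(a)|^{2k}\le p^{2+o(1)}y^{-2k}\le y^2p^{o(1)}\le p^{1/4+o(1)}.
\end{equation}
By Lemma~\ref{lem:BKS} we have $\sum_a|\widehat\rho_M(a)|^2\le p^{1/2+o(1)}$. We apply the H\"older inequality with the weights $|\widehat\rho_M(a)|^2\le1$ and use~\eqref{eq:sigma}:
\begin{align*}
p\|\rho_M*\sigma_y\|^2&=\sum_{a\in\F_p}|\widehat\rho_M(a)|^2|\widehat\sigma_y(a)|^2\\
&\le\left(\sum_{a\in\F_p}|\widehat\rho_M(a)|^2\right)^{1-1/k}\left(\sum_{a\in\F_p}|\widehat\sigma_y(a)|^{2k}\right)^{1/k}\le p^{1/2-1/4k+o(1)}.
\end{align*}
Hence
$$
\|\rho_M*\sigma_y\|^2\le p^{-1/2-\gamma/5}.
$$

Next let $h=\lfloor\log p/\log z\rfloor$. Then $8\le h\le1/\gamma$ and $z\le p^{1/h}\le z^{9/8}$. So~\eqref{eq:norm}, with $h$ in place of $k$ and $j=1$, gives
$$
\|\sigma_z\|^2\le z^{-7/8}p^{o(1)}\le p^{-\gamma/5}.
$$

Lemma~\ref{lem:crit} now shows that $\langle\rho_M*\sigma_y*\sigma_z,\eta\rangle=o(1)$, uniformly over $M$, $y$, $z$ and $\eta$. Therefore $\langle\rho_N,\eta\rangle=O(\tau)+o(1)$ with an absolute implied constant. Since $\tau$ can be taken arbitrarily small, the theorem follows.
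\end{proof}

\subsection{Covering almost all and all residues}

The next statement assumes a zero-free half-plane for Dirichlet $L$-functions. The preprint~\cite[Theorem~1.1]{OAI} asserts this with $\vartheta=7/8$. None of the preceding results uses it.

\begin{theorem}
\label{thm:cover}
Assume that for some fixed $1/2\le\vartheta<1$ no Dirichlet $L$-function vanishes in $\Re s>\vartheta$.
\begin{itemize}
\item[(i)] If $N\ge p(\log p)^{5/(1-\vartheta)}$, then $I_p(N)=(1+o(1))p$.
\item[(ii)] Let $0<\beta<1$ and an integer $s>2/\beta$ be fixed. For every sufficiently large $p$, each element of $\F_p$ has the form $q_p(u_1)+\cdots+q_p(u_s)$ with $1\le u_1,\ldots,u_s\le p^\beta$.
\end{itemize}
\end{theorem}

\begin{proof}
For $3\le y\le p$, let $\pi_y$ be the distribution of $q_p(\ell)$ over all primes $\ell<y$. For $a\ne0$, the function $n\mapsto\ep(aq_p(n))$ is a nontrivial character modulo $p^2$. By the explicit formula~\cite[Chapter~5]{IwKow}, its sum over these primes is $O(y^\vartheta(\log p)^2)$. Thus
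\begin{equation}
\label{eq:gap}
\max_{a\ne0}|\widehat\pi_y(a)|\ll y^{\vartheta-1}(\log p)^3.
\end{equation}
For a fixed $k\ge1$ and $y=p^{1/k}$, we also have from~\eqref{eq:norm} that
\begin{equation}
\label{eq:full}
\sum_{a\in\F_p}|\widehat\pi_y(a)|^{2k}\ll(\log p)^{2k}.
\end{equation}

For~(i), take $\rho=\pi_p*\pi_y$ with $y=(\log p)^{5/(1-\vartheta)}$. Each value missed by the first $N$ Fermat quotients has $\rho(x)=0$. By~\eqref{eq:gap}, and~\eqref{eq:full} with $k=1$,
$$
\frac{p-I_p(N)}p\le p\sum_{x\in\F_p}\left(\rho(x)-\frac1p\right)^2=\sum_{a\ne0}|\widehat\rho(a)|^2\ll(\log p)^{-2}.
$$

For~(ii), fix $k$ with $s\lfloor\beta k\rfloor\ge2k+1$ and put $y=p^{1/k}$. Let $\rho$ be the convolution of $2k+1$ copies of $\pi_y$. By~\eqref{eq:gap} and~\eqref{eq:full}, for every $x\in\F_p$,
$$
|p\rho(x)-1|\le\sum_{a\ne0}|\widehat\pi_y(a)|^{2k+1}=o(1).
$$
So $x$ is the Fermat quotient of a product of $2k+1$ primes below $y$. We distribute these primes among $s$ factors, with at most $\lfloor\beta k\rfloor$ primes in each.
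\end{proof}

Part~(i) needs only the case $k=1$ of Theorem~\ref{thm:moment}, which is known from~\cite{OstShp}. The number of terms in part~(ii) is the one that Harman and Shparlinski~\cite{HaSh} obtain under the full Generalised Riemann Hypothesis.

\section{Comments}
\label{sec:comments}

The exponent $1/2$ in Corollary~\ref{cor:prim} is the limit of Lemma~\ref{lem:double}, which is trivial for measures $\rho$ supported on fewer than $p^{1/2}$ points. So no further improvement of the image size can lower it by this method. The Paley graph conjecture, on double character sums over two sets of size $p^\eps$, would give the expected bound $p^{o(1)}$. We are not able to prove this bound.

The exponent $7/12$ in Theorem~\ref{thm:char} comes only from Lemma~\ref{lem:BKS}. Under the Generalised Riemann Hypothesis we have $|\widehat\rho_M(a)|\le M^{-1/2}p^{o(1)}$ for $a\ne0$ and $M\le p^2$. That lemma then holds for $M\ge p^{1/2}$, and Theorem~\ref{thm:char} holds for $N\ge p^{1/2+\eps}$. Unconditionally, in this range we only have the saving of a constant factor in Theorem~\ref{thm:prim}. Our argument also gives no power saving for $T_p(\eta;N)$, since it discards the integers without suitable prime factors.

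Finally, the proof of Theorem~\ref{thm:moment} uses nothing about $\cG_p$ except its order. It applies to any subgroup $\cG$ of order at most $m^{1/2}$ in the group of units modulo $m$. One replaces $p$ by $m^{1/2}$, uses primes not dividing $m$, and averages over the characters that are trivial on $\cG$. As in Theorem~\ref{thm:image}, the integers up to $N<m^{1/2}$ then meet $N^{1+o(1)}$ cosets of $\cG$, provided that $\log N/\log\log m\to\infty$. For earlier results on products of intervals and subgroups modulo a prime, see~\cite{CiGa,MuSh}.

\end{document}
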